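\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts}

\newenvironment{pf}{\proof[\proofname]}{\endproof}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\mS}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\av}[1]{\langle #1\rangle}

\newcommand{\rs}[1]{Section~\ref{S:#1}}
\newcommand{\rl}[1]{Lemma~\ref{L:#1}}
\newcommand{\rp}[1]{Proposition~\ref{P:#1}}
\newcommand{\rex}[1]{Example~\ref{ex:#1}}
\newcommand{\re}[1]{(\ref{e:#1})}
\newcommand{\rt}[1]{Theorem~\ref{T:#1}}

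\begin{document}

\title{Sharp Stability in the Bezout Inequality for Mixed Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study the least constant $b_r(D)$, $2\leq r\leq n$, such that
$$V(K_1,\dots,K_r,D^{n-r})V_n(D)^{r-1}\leq b_r(D)\prod_{i=1}^r V(K_i,D^{n-1})$$
for all convex bodies $K_1,\dots,K_r$ in $\R^n$. Soprunov and Zvavitch conjectured, and Langharst and Wang proved, that $b_r(D)=1$ only for simplices. We show that the Banach--Mazur distance $d(D)$ from $D$ to the simplex always satisfies
$$1-1/d(D)\leq C_n\,(b_r(D)-1)^{\frac1{n-1}},\qquad C_n=1+O(\log n/n).$$
The exponent is optimal for all $n$ and $r$, and for $r=2$ so is the order of $C_n-1$. In terms of volume we obtain linear stability, with a constant polynomial in $n$. We also show that for $n\geq4$ the inequality for zonoids $K_1,K_2$ does not characterize simplices. Finally, we prove that the maximum of $b_r(D)$ is $r^r/r!$ for every $n\geq r$.
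\end{abstract}

\maketitle

\section{Introduction}

Bezout's theorem bounds the degree of an intersection of hypersurfaces by the product of their degrees. For generic hypersurfaces with prescribed Newton polytopes all these degrees are mixed volumes. Starting from this observation, Soprunov and Zvavitch \cite{SZ} proved that the inequality
\begin{equation}\label{e:BE}
V(K_1,\dots,K_r,D^{n-r})V_n(D)^{r-1}\leq b\prod_{i=1}^r V(K_i,D^{n-1})
\end{equation}
holds with $b=1$ when $D$ is an $n$-simplex and $K_1,\dots,K_r$ are any convex bodies in $\R^n$. For an $n$-dimensional convex body $D$ and $2\leq r\leq n$, let $b_r(D)$ be the least $b$ for which \re{BE} holds for all $K_1,\dots,K_r$. It is an affine invariant of $D$.

It was shown in \cite{SZ} that $b_r(D)=1$ forces $D$ to be indecomposable, and it was conjectured there that $D$ is then a simplex. Saroglou, Soprunov, and Zvavitch confirmed this for polytopes \cite{SSZ1} and in $\R^3$ \cite{SSZ2}, and Szusterman \cite{Sz1,Sz2} found further obstructions. Langharst and Wang \cite{LW} recently proved the conjecture in full. One of their proofs uses only $r=2$ and the pairs
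\begin{equation}\label{e:pairs}
K_1=[0,v],\qquad K_2=D\cap(D-v),\qquad v\in D-D.
\end{equation}
Let $b_*(D)$ be the least $b$ for which \re{BE} holds for these pairs. Letting $v\to0$, and taking some of the $K_i$ equal to $D$, we see that
$$1\leq b_*(D)\leq b_2(D)\leq\dots\leq b_n(D).$$

Our goal is to determine how close $D$ must be to a simplex when $b_*(D)$ is close to $1$. Let $d(D)$ be the Banach--Mazur distance from $D$ to the simplex, that is, the least $t$ such that $\D\subset D\subset t\D+z$ for some simplex $\D$ and some $z\in\R^n$. Our main result, \rt{BM}, says that for every $n$-dimensional convex body $D$
\begin{equation}\label{e:main}
\Big(1-\frac1{d(D)}\Big)^{n-1}\leq Cn^{12}\,\big(b_*(D)-1\big),
\end{equation}
where $C$ is an absolute constant. The exponent $n-1$ cannot be lowered in any dimension, even if $b_*$ is replaced by $b_n$. After taking the $(n-1)$-st root, the constant is bounded independently of $n$ and tends to $1$, which is the best possible limit. The case $b_*(D)=1$ of \re{main} is the theorem of Langharst and Wang.

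We derive \re{main} from a linear estimate, \rt{volume}. If $b_*(D)\leq1+\eps$ and $\eps$ is below a small multiple of $n^{-12}$, then $D$ lies in a simplex $\D$ whose volume is at most $(1+Cn^{12}\eps)V_n(D)$, and $b_r(D)\leq V_n(\D)/V_n(D)$ for all $r$. Some power of $n$ is needed in both theorems. We have not found the optimal one: we only show that it lies between $1$ and $12$.

We are not aware of earlier stability results for \re{BE}. The computation of \cite{LW} can be combined with Zhang's projection inequality \cite{Zh} and the stability of the Rogers--Shephard inequality (B\"or\"oczky \cite{Bo}, see also \cite{BGG}). This leads to the weaker exponent $1/n$ in place of $1/(n-1)$, with a constant depending on the dimension. We take a different route, and work with the surface area measure of $D$.

In \rs{chords} we redo the computation of \cite{LW} with an error term, and deduce a lower bound for the support function of $D$. In \rs{measure} we show that the surface area measure of $D$, in a suitable position, is concentrated on $n+1$ small sets. Here we use mass transport in the manner of Figalli, Maggi, and Pratelli \cite{FMP}. In \rs{stab} we combine these two facts to prove the stability theorems, and we give the examples showing their sharpness.

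In \rs{proj} we consider the case when all the $K_i$ are segments, in which \re{BE} becomes an inequality for projections of $D$. This case was used in \cite[Section 4]{SZ} to test the conjecture. We show that for $n\geq 4$ it does not characterize simplices, so the two bodies in \re{pairs} cannot both be replaced by segments.

Finally, in \rs{iso} we find the optimal constant $c_{n,r}=\sup_Db_r(D)$ in the isomorphic version of the inequality. The bounds $r^r/r!\leq c_{n,r}\leq n^rr^r/r!$ are in \cite{SZ}. The upper bound was replaced by $n^{r-1}$ by Xiao \cite{X}, by $2^{2^{r-1}-1}$ by Brazitikos, Giannopoulos, and Liakopoulos \cite{BGL}, and by
$$\min_{1\leq k\leq r}2^{k(k-1)/2}\frac{n^{r-k}}{(r-k)!}$$
by Ndiaye \cite{Nd}. The last bound is optimal for $r=2$ and $r=n$. A short argument shows that $c_{n,r}=r^r/r!$ in all cases.

\section{Bezout inequality and chords}\label{S:chords}

We first fix the notation, referring to \cite{Sch} for the theory of mixed volumes. A {\it convex body} is a non-empty compact convex set. We write $h_K$ for the support function of $K$, $V_m(K)$ for its $m$-dimensional volume, and $K|H$ for its orthogonal projection onto a subspace $H$. Throughout, $n\geq2$, $N=n+1$, and $D$ is an $n$-dimensional convex body with surface area measure $S_D$. The notation $X\lesssim Y$ means that $X\leq CY$ with an absolute constant $C$.

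We will use Minkowski's inequality $V(K,L^{m-1})^m\geq V_m(K)V_m(L)^{m-1}$ in $\R^m$, and the projection formula \cite[Theorem 5.3.1]{Sch}
\begin{equation}\label{e:proj}
V([0,v],K_2,\dots,K_n)=\frac{|v|}{n}V(K_2|v^\perp,\dots,K_n|v^\perp).
\end{equation}
Put $\sigma=S_D/(nV_n(D))$ and
$$\lambda(K)=\frac{V(K,D^{n-1})}{V_n(D)}=\int h_K\,d\sigma,\qquad \ell(v)=\lambda([0,v])=\int(u\cdot v)_+\,d\sigma(u).$$
The functional $\lambda$ is monotone and Minkowski additive, and $\lambda(D)=1$. We denote by $\av f$ the mean value of a function $f$ over $D$.

By a theorem of Petty \cite{Pe}, $D$ has a linear image for which $\int u\otimes u\,dS_D$ is a multiple of the identity. We pass to this image, dilate it so that $\sigma$ is a probability measure, and place its centroid at the origin. Then
\begin{equation}\label{e:iso}
\int u\,d\sigma=0,\qquad \int u\otimes u\,d\sigma=\frac1nI.
\end{equation}
Since $\ell(v)=\frac12\int|u\cdot v|\,d\sigma$, it follows that
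\begin{equation}\label{e:ell}
\frac{|v|}{2n}\leq\ell(v)\leq\frac{|v|}{2\sqrt n}.
\end{equation}
In this section and the next we assume that $D$ is in this position and that
\begin{equation}\label{e:delta}
b_*(D)^{n-1}\leq1+\delta,\qquad 0<\delta\leq\frac1{10n}.
\end{equation}

The first lemma is the argument of Langharst and Wang \cite[Section 3]{LW}, with the constant kept in it. It is the only place where the assumption on $b_*(D)$ enters.

\begin{Lemma}\label{L:cov}
If $\ell(v)\leq1$ then $V_n(D\cap(D-v))\geq\big((1-\ell(v))^n-\delta\big)V_n(D)$.
\end{Lemma}

\begin{pf}
Let $v\neq0$ and $L_t=D\cap(D-tv)$ for $0<t\leq1$. If $L_t$ is non-empty, then $L_t+[0,tv]\subset D$, so $\lambda(L_t)\leq1-t\ell(v)$. By \re{proj} and the definition of $b_*(D)$,
$$\frac{V(L_t|v^\perp,(D|v^\perp)^{n-2})}{V_{n-1}(D|v^\perp)}=\frac{V([0,tv],L_t,D^{n-2})}{V([0,tv],D^{n-1})}\leq b_*(D)(1-t\ell(v)).$$
Minkowski's inequality in $v^\perp$ now gives
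$$V_{n-1}(L_t|v^\perp)\leq(1+\delta)(1-t\ell(v))^{n-1}V_{n-1}(D|v^\perp),$$
and this is also true when $L_t$ is empty. The set $L_t|v^\perp$ consists of the points over which $D$ has a chord of length at least $t|v|$. Using Fubini's theorem and $|v|V_{n-1}(D|v^\perp)=n\ell(v)V_n(D)$, we get
$$V_n(D)-V_n(L_1)=|v|\int_0^1V_{n-1}(L_t|v^\perp)\,dt\leq(1+\delta)\big(1-(1-\ell(v))^n\big)V_n(D),$$
which implies the statement.
\end{pf}

Next we average over the chords. The mean value in the proof below is the radial function of the first radial mean body of Gardner and Zhang \cite{GZ}. Note that the resulting error is linear in $\delta$.

\begin{Lemma}\label{L:mean}
For all $u\in\mS^{n-1}$ and $v\in\R^n$,
$$\Big(\frac1N-\delta\Big)\,u\cdot v\leq h_D(u)\,\ell(v).$$
\end{Lemma}

\begin{pf}
We may assume that $\ell(v)=1$. For $x\in D$ let $\rho(x)=\max\{t\geq0\ |\ x+tv\in D\}$. The set where $\rho\geq t$ is $D\cap(D-tv)$, so by \rl{cov}
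$$\av\rho\geq\int_0^1\big((1-t)^n-\delta\big)\,dt=\frac1N-\delta.$$
All the points $x+\rho(x)v$ belong to $D$. Hence so does their mean, which is $\av\rho v$ because the centroid is at the origin. Thus $(\frac1N-\delta)v\in D$.
\end{pf}

Taking $v=u$ in \rl{mean} and using \re{ell}, we get $h_D(u)\geq\sqrt n/N$. Also, $\ell(x)\leq\lambda(D)=1$ for $x\in D$. Therefore
\begin{equation}\label{e:radii}
\frac1{2\sqrt n}\leq h_D(u)\leq2n\qquad\text{for all }u\in\mS^{n-1}.
\end{equation}

\section{The surface area measure}\label{S:measure}

Let $P$ be the orthogonal projection in $L^2(\sigma)$ whose kernel is the space of affine functions of $u$. If $D$ is a simplex, then $\sigma$ has $n+1$ atoms and $P=0$. We will show that under \re{delta} the operator $P$ nearly annihilates all quadratic polynomials, and deduce that $\sigma$ nearly has $n+1$ atoms.

We need two known results. First, if $\Omega,\Omega'\subset\R^n$ are bounded open convex sets of equal volume, then there is a $C^\infty$ map $\Omega\to\Omega'$ which is the gradient of a convex function and has Jacobian determinant $1$ (Brenier \cite{Br}, Caffarelli \cite{Ca}). Second, $\av{|f-\av f|}\leq\frac12\diam(D)\av{|\nabla f|}$ for every $C^1$ function $f$ on $D$ (Acosta and Dur\'an \cite{AD}). A median is a closest constant in $L^1$, so by \re{radii}
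\begin{equation}\label{e:poincare}
\av{|f|}\leq2n\av{|\nabla f|}\qquad\text{if $0$ is a median of $f$ on $D$.}
\end{equation}

The scheme of the next proof (transport, then Poincar\'e and trace inequalities) comes from \cite{FMP}. We need an estimate in $L^2$ on the boundary. Matrices are measured in the Hilbert--Schmidt norm.

\begin{Lemma}\label{L:transport}
For $v\in\R^n$ let $f_v(u)=(u\cdot v)_+$. Then
$$\|Pf_v-\ell(v)Ph_D\|^2_{L^2(\sigma)}\lesssim n^{9/2}\delta\,\ell(v)^2.$$
\end{Lemma}

\begin{pf}
By homogeneity we may assume that $\ell(v)=1/(2n)$. Put
$$L=D\cap(D-v),\qquad a=1-\frac1{2n},\qquad s=a-\frac{4\delta}n.$$
By Bernoulli's inequality $s^n\geq\frac12-4\delta>\frac14$. Hence $s>\frac12$ and $a^n-s^n\geq4\delta s^{n-1}>\delta$. By \rl{cov}, the number $s_0=(V_n(L)/V_n(D))^{1/n}$ is greater than $s$. Let $T_0$ be the Brenier map from the interior of $D$ to the interior of $s_0^{-1}L$, and put $T(x)=\theta^{-1}T_0(\theta x)$ with $\theta=s/s_0<1$. Then $T$ is smooth in a neighborhood of $D$, the matrix $\nabla T$ is symmetric positive definite with determinant $1$, and $sT(D)\subset L$.

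Let $t_1,\dots,t_n$ be the eigenvalues of $\nabla T$ and
$$q=\dv T-n=\sum_{i=1}^n(t_i-1-\log t_i)\geq0.$$
The elementary inequality $(t-1)^2\leq2(1+|t-1|)(t-1-\log t)$ shows that $y=\|\nabla T-I\|$ satisfies $y^2\leq2q(1+y)$. Therefore
\begin{equation}\label{e:hess}
\|\nabla T-I\|\leq\sqrt{2q}+2q.
\end{equation}

Let $\mu$ be the normalized surface measure on $\partial D$ and $u=u(x)$ the outer unit normal. The image of $\mu$ under $u$ is $\sigma$, and $x\cdot u=h_D(u)$. For a smooth vector field $F$ the divergence theorem reads $\int F\cdot u\,d\mu=\frac1n\av{\dv F}$. Consider the function
$$\psi(x)=h_D(u)-(u\cdot v)_+-sT(x)\cdot u,\qquad x\in\partial D.$$
Both $sT(x)$ and $sT(x)+v$ lie in $D$, so $0\leq\psi\leq4n$. Integrating, we find
$$\int\psi\,d\mu+\frac sn\av q=a-s=\frac{4\delta}n.$$
Both terms on the left are non-negative. Hence
\begin{equation}\label{e:small}
\av q\leq8\delta,\qquad\int\psi^2\,d\mu\leq16\delta.
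\end{equation}

Write $T(x)=x+z+\zeta(x)$, where the constant vector $z$ is chosen so that $0$ is a median of each coordinate $\zeta_k$ on $D$. We have $|T(x)-x|\leq6n$ and $|z|^2\leq2\av{|T(x)-x|^2}$, so $|\zeta|\leq15n$. Put $J=\av{|\zeta|\,\|\nabla\zeta\|}$. Applying \re{poincare} to $\zeta_k|\zeta_k|$ and summing over $k$, we get $\av{|\zeta|^2}\leq4nJ$. On the other hand, by \re{hess} and \re{small},
$$J\leq\av{|\zeta|^2}^{1/2}(16\delta)^{1/2}+240n\delta\leq8\sqrt{n\delta J}+240n\delta.$$
Thus $J\lesssim n\delta$. The divergence theorem for the field $|\zeta|^2x$ gives
$$\int|\zeta|^2h_D(u)\,d\mu\leq\av{|\zeta|^2}+4J\lesssim n^2\delta,$$
and so $\int|\zeta|^2\,d\mu\lesssim n^{5/2}\delta$ by \re{radii}.

Finally, by the definition of $\psi$,
$$f_v(u)-\ell(v)h_D(u)+sz\cdot u=\frac{4\delta}nh_D(u)-s\zeta\cdot u-\psi.$$
The squared $L^2(\mu)$-norm of the right hand side is $\lesssim n^{5/2}\delta=4n^{9/2}\delta\,\ell(v)^2$. The left hand side depends only on $u$, and $P$ annihilates $z\cdot u$.
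\end{pf}

\begin{Lemma}\label{L:quad}
We have $\sum_{i,j=1}^n\|P(u_iu_j)\|^2_{L^2(\sigma)}\lesssim n^{9/2}\delta$.
\end{Lemma}

\begin{pf}
Write \rl{transport} as $\|Pf_v-\ell(v)Ph_D\|\leq\kappa\,\ell(v)$ with $\kappa^2\lesssim n^{9/2}\delta$. Let $g$ be a standard Gaussian vector in $\R^n$. For every $u\in\mS^{n-1}$,
$$\E f_g(u)=\frac1{\sqrt{2\pi}},\qquad\E f_g(u)^2=\frac12,\qquad\E\big[f_g(u)(g\otimes g-I)\big]=\frac{u\otimes u}{\sqrt{2\pi}}.$$
By the first identity $\E Pf_g=0$, so averaging over $v=g$ yields $\|Ph_D\|\leq\kappa$. Hence $\|Pf_v\|\leq2\kappa\,\ell(v)$ for all $v$. By the second identity $\E\,\ell(g)^2\leq\frac12$, so $\E\|Pf_g\|^2\leq2\kappa^2$. The random variables $(g_i^2-1)/\sqrt2$ and $g_ig_j$, $i<j$, are orthonormal. Thus the third identity and Bessel's inequality give
$$\frac1{2\pi}\sum_{i,j}\|P(u_iu_j)\|^2\leq2\,\E\|Pf_g\|^2\leq4\kappa^2.$$
\end{pf}

\begin{Prop}\label{P:clusters}
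There is an absolute constant $c_0>0$ with the following property. If $\delta\leq c_0n^{-15/2}$, then there are disjoint closed sets $G_0,\dots,G_n\subset\mS^{n-1}$ such that
\begin{enumerate}
\item the complement of their union has $\sigma$-measure $\gamma\lesssim n^{13/2}\delta$;
\item $|u-w|\leq\frac1{2n}$ for $u,w\in G_j$;
\item $u\cdot w\leq-\frac3{4n}$ for $u\in G_i$, $w\in G_j$, $i\neq j$;
\item $\frac1{2N}\leq\sigma(G_j)\leq\frac3N$ for all $j$.
\end{enumerate}
\end{Prop}

\begin{pf}
For $u\in\mS^{n-1}$ put $\hat u=(1,\sqrt n\,u)\in\R^N$, so that $|\hat u|^2=N$. By \re{iso} the coordinates $\hat u_0,\dots,\hat u_n$ form an orthonormal basis of the affine functions in $L^2(\sigma)$. Define the matrix $R(u)$ by
$$R(u)_{ij}=\hat u_i\hat u_j-\sum_{k=0}^nM_{ijk}\hat u_k,\qquad M_{ijk}=\int\hat u_i\hat u_j\hat u_k\,d\sigma.$$
Its entries represent $P(\hat u_i\hat u_j)$, so $\int\|R\|^2d\sigma\lesssim n^{13/2}\delta$ by \rl{quad}. Let $G$ be the set of $u\in\mS^{n-1}$ with $\|R(u)\|\leq\frac18$. Its complement has measure $\gamma\lesssim n^{13/2}\delta$, and we choose $c_0$ so that $N\gamma\leq\frac14$.

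The tensor $M$ is symmetric, and hence
$$R(u)\hat w-R(w)\hat u=(\hat u\cdot\hat w)(\hat u-\hat w).$$
Thus $|\hat u\cdot\hat w|\,|\hat u-\hat w|\leq\sqrt N/4$ for all $u,w\in G$. Since $|\hat u-\hat w|^2=2N-2\hat u\cdot\hat w$, each pair $u,w\in G$ satisfies one of the following:
\begin{itemize}
\item[(a)] $\hat u\cdot\hat w\geq N/2$ and $|\hat u-\hat w|\leq\frac1{2\sqrt N}$;
\item[(b)] $|\hat u-\hat w|>\sqrt N$ and $|\hat u\cdot\hat w|\leq\frac14$.
\end{itemize}
By the triangle inequality (a) is an equivalence relation on $G$. Its classes are closed, and they satisfy (2) and (3) because $\hat u\cdot\hat w=1+n\,u\cdot w$ and $|\hat u-\hat w|=\sqrt n\,|u-w|$.

Choose a point $w_j$ in each class $G_j$. If there were $N+1$ classes, then by (b) the corresponding $N+1$ vectors $\hat w_j\in\R^N$ would have a strictly diagonally dominant Gram matrix, which is impossible. If there were fewer than $N$ classes, some unit vector $y\in\R^N$ would be orthogonal to all the $\hat w_j$, and (a) would give
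$$1=\int(y\cdot\hat u)^2\,d\sigma\leq\frac1{4N}+N\gamma<1.$$
So there are exactly $N$ classes.

Finally, $\int\hat u\cdot\hat w_j\,d\sigma=1$. The complement of $G_j$ contributes at most $\frac14+N\gamma\leq\frac12$ in absolute value to this integral, while on $G_j$ the integrand lies between $N/2$ and $N$. This proves (4).
\end{pf}

\section{Stability of the simplex}\label{S:stab}

\rp{clusters} says that the normals of $D$ fall into $n+1$ groups. We now use \rl{mean} to show that the mean spread within the groups is linear in $\delta$. The means of the groups will be the facet normals of the approximating simplex.

\begin{Th}\label{T:volume}
There are absolute constants $c,C>0$ with the following property. Let $D$ be an $n$-dimensional convex body with $b_*(D)\leq1+\eps$, where $0<\eps\leq cn^{-12}$. Then there is a simplex $\D\supset D$ such that
$$V_n(\D)\leq(1+Cn^{12}\eps)V_n(D)$$
and, for every convex body $K$,
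\begin{equation}\label{e:dom}
\frac{V(K,\D^{n-1})}{V_n(\D)}\leq\frac{V(K,D^{n-1})}{V_n(D)}.
\end{equation}
\end{Th}

\begin{pf}
The statement is affinely invariant, so we may put $D$ in the position of \rs{chords}. If $c$ is small, then $\delta=2n\eps$ satisfies \re{delta} and the assumption of \rp{clusters}. With $G_j$ and $\gamma$ as in that proposition, put
$$\beta=\delta+8\gamma\lesssim n^{15/2}\eps,\qquad\alpha=\frac1N-\beta.$$
We may assume that $\alpha\geq\frac1{2N}$. Adding the uncovered part of the sphere to $G_0$, we obtain a partition of $\mS^{n-1}$ into sets $U_j\supset G_j$. Define
$$m_j=\int_{U_j}u\,d\sigma,\qquad p_j=\int_{U_j}h_D\,d\sigma>0.$$
Then $\sum m_j=0$, $\sum p_j=1$, and $|m_j|\leq\sigma(U_j)\leq4/N$.

Fix $j$ and $w_j\in G_j$, and let $v$ be any vector with $|v-w_j|\leq\frac1{2n}$. By \rp{clusters} we have $u\cdot v\geq\frac12$ on $G_j$ and $u\cdot v<0$ on the other $G_i$. Since $|v|\leq2$, it follows that $\ell(v)\leq m_j\cdot v+2\gamma$. Also $\ell(v)\geq\frac12\sigma(G_j)\geq\frac1{4N}$. Hence
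$$m_j\cdot v\geq(1-8N\gamma)\ell(v)>0.$$
As $(1-8N\gamma)(\frac1N-\delta)\geq\alpha$, \rl{mean} gives $\alpha\,u\cdot v\leq h_D(u)\,m_j\cdot v$ for every $u\in\mS^{n-1}$. (For $u\cdot v\leq0$ this is trivial.) In other words, the vector
$$F_j(u)=h_D(u)m_j-\alpha u$$
has non-negative inner product with every $v$ in the ball of radius $\frac1{2n}$ about $w_j$. This means that
$$|F_j(u)|\leq2n\,F_j(u)\cdot w_j.$$
Now $\int_{U_j}F_j\,d\sigma=(p_j-\alpha)m_j$ and $m_j\cdot w_j>0$. We conclude that $p_j\geq\alpha$ and
$$\int_{U_j}|F_j|\,d\sigma\leq2n(p_j-\alpha)|m_j|.$$

For $u\in U_j$ put $\xi(u)=u-h_D(u)m_j/p_j$. Then $\alpha\xi=-F_j+(p_j-\alpha)h_Dm_j/p_j$ on $U_j$, so
$$\alpha\int_{U_j}|\xi|\,d\sigma\leq(2n+1)(p_j-\alpha)|m_j|\leq8(p_j-\alpha).$$
Since $\sum(p_j-\alpha)=N\beta$, summing over $j$ gives
\begin{equation}\label{e:eta}
\eta:=\int|\xi|\,d\sigma\leq16N^2\beta\lesssim n^{19/2}\eps.
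\end{equation}
In particular, we may assume that $4n^2\eta\leq1$.

Define
$$\D=\{x\in\R^n\ |\ m_j\cdot x\leq p_j\text{ for }0\leq j\leq n\}.$$
Integrating $u\cdot x\leq h_D(u)$ over $U_j$ shows that $D\subset\D$. For $x\in\D$ and $u\in\mS^{n-1}$ the definition of $\xi$ gives
\begin{equation}\label{e:point}
u\cdot x\leq h_D(u)+|\xi(u)|\,|x|.
\end{equation}
Together with \re{ell}, this implies $|x|/(2n)\leq\ell(x)\leq1+\eta|x|$, so $|x|\leq4n$. Thus $\D$ is bounded. It is therefore a simplex with outer facet normals $m_j$, and $h_\D(m_j)=p_j$. By \re{point} we have $h_\D\leq h_D+4n|\xi|$, so Minkowski's inequality gives
$$\frac{V_n(\D)}{V_n(D)}\leq\lambda(\D)^n\leq(1+4n\eta)^n\leq1+8n^2\eta.$$
The volume bound now follows from \re{eta}.

Up to a factor, $\sum m_j=0$ is the only linear relation among the $m_j$. Hence the areas of the facets of $\D$ are proportional to $|m_j|$, and $V(K,\D^{n-1})$ is a constant multiple of $\sum h_K(m_j)$. Taking $K=\D$, we see that the constant is $V_n(\D)$. By the sublinearity of $h_K$,
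$$\frac{V(K,\D^{n-1})}{V_n(\D)}=\sum_jh_K(m_j)\leq\sum_j\int_{U_j}h_K\,d\sigma=\lambda(K),$$
which is \re{dom}.
\end{pf}

The following converse shows that the linear dependence on $\eps$ in \rt{volume} cannot be improved.

\begin{Prop}\label{P:converse}
If a simplex $\D\supset D$ satisfies \re{dom} for all convex bodies $K$, then $b_r(D)\leq V_n(\D)/V_n(D)$ for $2\leq r\leq n$.
\end{Prop}

\begin{pf}
By monotonicity, the Bezout inequality for simplices \cite[Theorem 2.5]{SZ}, and \re{dom},
$$V(K_1,\dots,K_r,D^{n-r})\leq V_n(\D)\prod_{i=1}^r\frac{V(K_i,\D^{n-1})}{V_n(\D)}\leq V_n(\D)\prod_{i=1}^r\frac{V(K_i,D^{n-1})}{V_n(D)}.$$
It remains to multiply by $V_n(D)^{r-1}$.
\end{pf}

\begin{Cor}
If $b_*(D)-1\leq cn^{-12}$, then for all $2\leq r\leq n$
$$b_*(D)-1\leq b_r(D)-1\leq Cn^{12}(b_*(D)-1).$$
\end{Cor}

We turn to the Banach--Mazur distance. By \re{dom} the projections of $D$ are almost as large as those of $\D$. It is by comparing projections, rather than volumes, that we reach the exponent $1/(n-1)$.

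\begin{Lemma}\label{L:corner}
Let $\D\supset D$ be a simplex with centroid at the origin, and let $\rho>0$. Suppose that $V_{n-1}(\D|v^\perp)\leq(1+\rho)V_{n-1}(D|v^\perp)$ for all $v\neq0$, and that $\tau=(e^2\rho)^{1/(n-1)}<1$. Then $(1-\tau)\D\subset D$.
\end{Lemma}

\begin{pf}
Otherwise there is a linear functional $f$ with $\max_Df<(1-\tau)\max_\D f$. Number the vertices of $\D$ so that $f(z_0)\geq\dots\geq f(z_n)$. Let $F$ be the facet opposite to $z_{n-1}$; it contains $z_0$. Let $\pi$ be the projection onto the hyperplane of $F$ along $z_n-z_{n-1}$. Then $\pi\D=F$ and $f(\pi x)\leq f(x)$ for $x\in\D$. Hence $f<(1-\tau)f(z_0)$ on $\pi D$.

Put $t=\tau n/N$ and $F'=(1-t)z_0+tF\subset F$. The centroid of $F'$ is $(1-t)z_0-tz_{n-1}/n$, and the value of $f$ there is at least $(1-\tau)f(z_0)$. By Gr\"unbaum's inequality \cite{Gr}, a closed half-space containing the centroid of a convex body contains at least a $1/e$ fraction of its volume. So $\pi D$ misses at least this fraction of $F'$. Since $(n/N)^{n-1}>1/e$, we get
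$$\frac{V_{n-1}(\pi D)}{V_{n-1}(\pi\D)}\leq1-\frac{t^{n-1}}e\leq1-\rho<\frac1{1+\rho}.$$
The ratio on the left is the same for the orthogonal projection along $z_n-z_{n-1}$, a contradiction.
\end{pf}

\begin{Th}\label{T:BM}
There is an absolute constant $C$ such that every $n$-dimensional convex body $D$ satisfies
$$1-\frac1{d(D)}\leq\Big(Cn^{12}\big(b_*(D)-1\big)\Big)^{\frac1{n-1}}.$$
The same holds with $b_r(D)$ in place of $b_*(D)$, for each $2\leq r\leq n$.
\end{Th}

\begin{pf}
Let $\eps>b_*(D)-1$. It is enough to show that $(1-1/d(D))^{n-1}\lesssim n^{12}\eps$. The left hand side is less than $1$, so we may assume that $n^{12}\eps$ is below a small absolute constant. Take $\D$ from \rt{volume}. Applying \re{dom} to segments and using \re{proj}, we see that the assumptions of \rl{corner} hold, after a translation, with $\rho\lesssim n^{12}\eps$. Hence $1-1/d(D)\leq(e^2\rho)^{1/(n-1)}$.
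\end{pf}

We now check the sharpness of \rt{BM}. Recall that a simplex $\D$ satisfies $-\D\subset t\D+z$ only if $t\geq n$. Consequently,
\begin{equation}\label{e:asym}
-D\subset sD\quad\text{implies}\quad d(D)\geq n/s.
\end{equation}

\begin{Ex}\label{ex:trunc}
Let $\D$ be a simplex with centroid at the origin and $0<\tau\leq\frac13$. Let $D_\tau$ be the set of points of $\D$ whose barycentric coordinates are all at most $1-\tau$. Each facet of $\D$ loses $n$ corners of relative area $\tau^{n-1}$, so $S_{D_\tau}\geq(1-n\tau^{n-1})S_\D$. Translating $K$ so that $h_K\geq0$, we obtain
\begin{equation}\label{e:trunc}
V(K,D_\tau^{n-1})\geq(1-n\tau^{n-1})V(K,\D^{n-1})
\end{equation}
for every convex body $K$. By monotonicity and the Bezout inequality for $\D$,
$$b_r(D_\tau)\leq(1-n\tau^{n-1})^{-r}.$$
On the other hand, $D_\tau=\D\cap(-s\D)$ with $s=n-N\tau\geq1$. Thus $-D_\tau\subset sD_\tau$, and \re{asym} gives $1-1/d(D_\tau)\geq\tau$. Letting $\tau\to0$ shows that the exponent $1/(n-1)$ cannot be increased for any $n$ and $r$, even with a constant depending on $n$.
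\end{Ex}

\begin{Ex}\label{ex:cube}
Let $Q=[-\frac12,\frac12]^n$ (compare \cite{Sz1}). Let $x_k$ and $y_k$ be the widths of $K_1$ and $K_2$ in the coordinate directions. Then $V(K_1,Q^{n-1})=\frac1n\sum x_k$, and similarly for $K_2$. Replacing $K_1,K_2$ by their circumscribed boxes gives
$$V(K_1,K_2,Q^{n-2})\leq\frac1{n(n-1)}\sum_{k\neq l}x_ky_l.$$
Hence $b_2(Q)-1\leq\frac1{n-1}$, while $d(Q)\geq n$ by \re{asym}. So the factor $Cn^{12}$ in \rt{BM} cannot be replaced by anything less than $(n-1)/e$.

A simplex containing $Q$ contains a ball of radius $\frac12$, so its volume is at least $n^n/(2^nn!)$, which grows exponentially. Thus the range of $\eps$ in \rt{volume} cannot be extended to $\eps\leq\frac1{n-1}$.
\end{Ex}

\begin{Cor}
Let $C_n$ be the least constant such that $1-1/d(D)\leq C_n(b_2(D)-1)^{1/(n-1)}$ for all $n$-dimensional convex bodies $D$. Then
$$\Big(\frac{n-1}e\Big)^{\frac1{n-1}}\leq C_n\leq(Cn^{12})^{\frac1{n-1}}.$$
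In particular, $C_n$ is bounded, and $C_n-1$ is of order $\log n/n$ as $n\to\infty$.
\end{Cor}

\section{Projections do not suffice}\label{S:proj}

Let $K_1,\dots,K_r$ be segments in independent directions, and let $H$ be the subspace orthogonal to all of them. By \re{proj}, the mixed volume $V(K_1,\dots,K_r,D^{n-r})$ equals $V_{n-r}(D|H)$ times a factor independent of $D$. So \re{BE} becomes an inequality for projections of $D$. For $r=2$ and $b=1$, Soprunov and Zvavitch \cite[Section 4]{SZ} showed that it fails for parallelepipeds, octahedra, and bodies of revolution. Nevertheless, it is satisfied by bodies other than simplices.

\begin{Th}\label{T:zonoids}
Let $2\leq r\leq n/2$. For all sufficiently small $\tau>0$, the polytope $D=D_\tau$ of \rex{trunc} satisfies \re{BE} with $b=1$ for all zonoids $K_1,\dots,K_r$.
\end{Th}

\begin{pf}
By multilinearity and continuity it is enough to consider segments. We may assume that their directions are independent, since otherwise the left hand side of \re{BE} vanishes. Let $H$ be as above, and let $z_0,\dots,z_n$ be the vertices of $\D$.

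The polytope $\D|H$ has at least $n-r+1$ vertices, and $2(n-r+1)>n+1$. Hence one of its vertices is the projection of exactly one $z_i$. So for some unit vector $w\in H$ the largest of the $n+1$ numbers $w\cdot z_i$ is strictly greater than the second largest. The maximum of this difference over the unit vectors $w\in H$ is a continuous positive function of $H$ on the Grassmannian. Therefore it is at least some $\kappa>0$ which depends only on $\D$ and $r$.

Thus, after renumbering, there is a unit vector $w\in H$ with $w\cdot z_i\leq w\cdot z_0-\kappa$ for all $i\geq1$. Then $w\cdot x\leq w\cdot z_0-\kappa\tau$ for $x\in D_\tau$. Put $t=\kappa\tau/(2\diam\D)$. The projection of $(1-t)z_0+t\D$ onto $H$ is disjoint from $D_\tau|H$, and so
$$V_{n-r}(D_\tau|H)\leq(1-t^{n-r})V_{n-r}(\D|H).$$
Combining this with the Bezout inequality for $\D$ and with \re{trunc}, we get
$$V(K_1,\dots,K_r,D_\tau^{n-r})V_n(D_\tau)^{r-1}\leq\frac{1-t^{n-r}}{(1-n\tau^{n-1})^r}\prod_{i=1}^rV(K_i,D_\tau^{n-1}).$$
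Since $t$ is a fixed multiple of $\tau$ and $n-r<n-1$, the fraction is less than $1$ for small $\tau$.
\end{pf}

For $r=2$ this covers all $n\geq4$. We do not know whether there is such an example in $\R^3$.

\section{The optimal isomorphic constant}\label{S:iso}

We finish with the opposite end of the range of $b_r(D)$. The following inequality was proved in \cite[Theorem 5.6]{SZ} for zonoids $K_1,\dots,K_r$, together with its sharpness. It turns out that this restriction is unnecessary.

\begin{Th}\label{T:iso}
Let $2\leq r\leq n$. For every $n$-dimensional convex body $D$ and all convex bodies $K_1,\dots,K_r$ in $\R^n$,
$$V(K_1,\dots,K_r,D^{n-r})V_n(D)^{r-1}\leq\frac{r^r}{r!}\prod_{i=1}^rV(K_i,D^{n-1}).$$
The constant is optimal, that is, $c_{n,r}=r^r/r!$.
\end{Th}

\begin{pf}
If some $K_i$ is a point, both sides vanish. Otherwise we rescale so that $\lambda(K_i)=1$ for all $i$, and put $K=K_1+\dots+K_r$. By the Alexandrov--Fenchel inequality the sequence $a_j=V(K^j,D^{n-j})/V_n(D)$ is log-concave with no internal zeros. Since $a_0=1$ and $a_1=r$, we have $a_r\leq r^r$. Now expand $V(K^r,D^{n-r})$ by multilinearity, and keep only the $r!$ terms in which every $K_i$ occurs. This gives
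$$r!\,V(K_1,\dots,K_r,D^{n-r})\leq V(K^r,D^{n-r})\leq r^rV_n(D),$$
as required.

For the sharpness we use a variant of the example in \cite[Remark 5.5]{SZ}. Let $K_i=[0,e_i]$ and $D=\conv\big((K_1+\dots+K_r)\cup\{e_{r+1},\dots,e_n\}\big)$. Then $V_n(D)=r!/n!$, and \re{proj} gives
$$V(K_i,D^{n-1})=\frac{(r-1)!}{n!},\qquad V(K_1,\dots,K_r,D^{n-r})=\frac1{n!}.$$
These values give equality.
\end{pf}

\end{document}
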